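\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\Tone}{\overline{T}_b}
\newcommand{\Ttwo}{T^*_b}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{\mathrm{D}}{=}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}.\ }
\newcommand{\halmos}{\hfill$\Box$\medskip}

\begin{document}
\title{Small and Large Time Limit Laws for the Passage Time of a L\'evy Process over Power Law Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Tone(r)$ be the first time that a L\'evy process $X$ exceeds $rt^b$. Griffin and Maller showed, for $0\le b<1$, that $\Tone(r)$ can be normed to converge to a positive constant exactly when $X$ is positively relatively stable. We find all limit laws of $\Tone(r)$ on $(0,\infty)$, and their domains of attraction, for every $b\ge0$, as $r\to0$ and as $r\to\infty$. No regularity is assumed of the norming function. A limit exists if and only if either $X$ is attracted without centring to a strictly stable process of index $\alpha<1/b$ which can take positive values, or $X$ has slowly varying, balanced tails with a nonnegligible positive part. For $b>0$ we obtain the corresponding classification for the two-sided exit time taken jointly with the side of exit.
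\end{abstract}

\section{Introduction}\label{s1}

It has been known since Feller's work on recurrent events \cite{F49} that a limit theorem for a process with independent increments carries over to its first passage times. Our subject is the opposite implication, for a L\'evy process $X$ and the one-sided and two-sided passage times
\begin{equation}\label{tdef}
\Tone(r)=\inf\{t>0:X_t>rt^b\},\qquad \Ttwo(r)=\inf\{t>0:|X_t|>rt^b\},
\end{equation}
where $b\ge0$ and $\inf\emptyset=\infty$. Write $T(r)$ for either of them. We say that $T(r)$ {\em has a limit law at $0$} if there is a function $C(r)>0$, tending to $0$ with $r$, such that
\begin{equation}\label{lim}
\frac{T(r)}{C(r)}\todr\tau\quad\text{as }r\to0,\qquad\text{where } P(0<\tau<\infty)=1.
\end{equation}

The closest earlier result is the main theorem of Griffin and Maller \cite[Theorem 3.1]{GM}, which settles the case of constant $\tau$. For $0\le b<1$ such a limit exists for $\Tone(r)$ if and only if $X_t/B(t)\to1$ in probability for some $B(t)>0$, and for $\Ttwo(r)$ if and only if $|X_t|/B(t)\to1$ in probability. For $b\ge1$ it never exists. Kesten and Maller \cite{KM} had treated constant limits for random walks with $b=0$.

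For nonconstant $\tau$, the sufficiency of attraction to a stable law is known in various forms. See Bingham \cite{B73} for $b=0$, and Doney and Maller \cite{DM00} and the survey \cite{MF} for two-sided curved boundaries. Necessity is known for renewal processes and $b=0$, by the converse part of the Darling--Kac theorem \cite{DK}. We know of no converse for nonconstant $\tau$ when the process is general or the boundary is curved.

Theorem \ref{thm1} solves the one-sided problem completely: $\tau$, $C$, $X$ and $b\ge0$ are all arbitrary. Theorem \ref{thm2} does the same for the two-sided problem when $b>0$ and the side of exit is recorded. It also gives a partial solution, containing that of \cite{GM}, when the side is not recorded. The new content of both theorems is the necessity.

Section \ref{s2} describes the classes of processes which occur and gives two estimates. The results for small times are stated in Section \ref{s3} and proved in Section \ref{s4}. The proofs cover large times too, and Section \ref{s5} records the conclusions for that case.

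Our notation is as follows. $X$ starts at $0$, is not identically zero, and has triplet $(\gamma,\sigma^2,\Pi)$ for the truncation $\mathbf 1_{\{|y|\le1\}}$. Put $\overline X_t=\sup_{s\le t}X_s$ and $X^*_t=\sup_{s\le t}|X_s|$. For $x>0$ let $\pibar^+(x)=\Pi((x,\infty))$, $\pibar^-(x)=\Pi((-\infty,-x))$, $\pibar=\pibar^++\pibar^-$, and
\[
\nu(x)=\gamma+\int y(\mathbf 1_{\{|y|\le x\}}-\mathbf 1_{\{|y|\le1\}})\Pi(\rmd y),\qquad
V(x)=\sigma^2+\int_{|y|\le x}y^2\Pi(\rmd y),
\]
\[
k(x)=\pibar(x)+x^{-2}V(x)+x^{-1}|\nu(x)|.
\]
To treat the two problems together we set
\[
f=\pibar^+\ \text{ if }T=\Tone,\qquad f=\pibar\ \text{ if }T=\Ttwo .
\]
For another process $Y$ we write $k_Y$, $f_Y$, $T^Y$ and so on. The letter $L$ stands for $0$ or $\infty$, and $K$ for a finite positive constant which may change from line to line.

\section{Attraction of $X$ at Small and Large Times}\label{s2}

We use Pruitt's inequalities \cite{Pr}: with an absolute constant $K$, for $t,x>0$ and $\lambda\ge1$,
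\begin{equation}\label{pruitt}
P(X^*_t\ge x)\le Ktk(x),\qquad P(X^*_t\le x)\le\frac{K}{tk(x)},\qquad
\frac1{K\lambda^2}\le\frac{k(\lambda x)}{k(x)}\le K.
\end{equation}

Let $S$ be a strictly stable process of index $\alpha\in(0,2]$, not identically zero. We allow $S_t=\mu t$, which has index $1$. Write $X\in D(S)$ at $L$ if $X_t/B(t)\todr S_1$ as $t\to L$ for some $B(t)>0$. For $S_t=\mu t$ this is {\em relative stability}, called positive if $\mu>0$. Criteria in terms of the triplet can be found in \cite{DM02,Iv}. If $X\in D(S)$, then $B$ may be taken regularly varying with index $1/\alpha$, the processes $(X_{st}/B(t))_{s\ge0}$ converge to $S$ in the Skorohod topology, and $tk(xB(t))\to k_S(1)x^{-\alpha}$; see \cite[Theorems 15.14 and 15.17]{Kall}. In particular $k$ is regularly varying with index $-\alpha$.

A second class, to which we assign the index $\alpha=0$, goes back to Darling \cite{Da}. Write $X\in SV$ at $L$ if $\pibar$ is positive and slowly varying at $L$ and, when $L=0$, also $\pibar(0+)=\infty$ and $X$ has bounded variation and zero drift. Write $X\in SV(p)$ if in addition $\pibar^+(x)/\pibar(x)\to p$ as $x\to L$. By Karamata's theorem \cite{BGT}, $X\in SV$ implies $k\sim\pibar$. Conversely, suppose that
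\begin{equation}\label{SVcrit}
\pibar\text{ is slowly varying},\qquad \pibar(x)\to1/L\qquad\text{and}\qquad k=O(\pibar)\quad\text{at }L.
\end{equation}
Then $X\in SV$, because for $L=0$ these conditions give $xk(x)\to0$, which excludes a Gaussian part and a drift.

The first lemma says that an unlikely crossing is made by a single jump. Bounds like (i) appear in \cite{DG}, and the stopping argument is that of Hoffmann-J\o rgensen \cite{HJ}. We write $T[\ell]$ and $T^*[\ell]$ for $T(r)$ and $\Ttwo(r)$ with $\ell(t)$ in place of $rt^b$.

\begin{lem}\label{jump}
Let $\ell$ be positive, continuous and nondecreasing on $(0,\infty)$, and suppose that $J:=\int_0^tk(\ell(s))\rmd s<\infty$. Let $0<\ve<1/4$ and $\zeta=T^*[\ve\ell]$. The following hold, with $K$ absolute and $K_\ve$ depending only on $\ve$.

(i) $P(T^*[\ell]\le t)\le KJ$.

(ii) On $\{(s,y):0<s\le t,\ |y|>2\ve\ell(s)\}$ the law of $(\zeta,\Delta X_\zeta)$ is within $K_\ve J^2$ of $\rmd s\,\Pi(\rmd y)$ in total variation. Outside an event of probability at most $K_\ve J^2$,
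\[
|X_s-\Delta X_\zeta\mathbf 1_{\{\zeta\le s\}}|\le2\ve\ell(s)\quad\text{for all $s>0$ up to some time later than $t$.}
\]

(iii) $\displaystyle\int_0^tf((1+2\ve)\ell(s))\rmd s-K_\ve J^2\le P(T[\ell]\le t)\le\int_0^tf((1-2\ve)\ell(s))\rmd s+K_\ve J^2$.
\end{lem}

\pf{Lemma \ref{jump}}
With $t_j=2^{-j}t$, \eqref{pruitt} gives
\[
P(T^*[\ell]\le t)\le\sum_{j\ge0}P(X^*_{t_j}\ge\ell(t_{j+1}))\le K\sum_{j\ge0}t_jk(\ell(t_{j+1}))\le K\sum_{j\ge0}\int_{t_{j+2}}^{t_{j+1}}k(\ell(s))\rmd s .
\]
This proves (i). It follows that $\zeta>0$ a.s.\ and $P(\zeta\le t)\le K_\ve J$.

A jump of modulus greater than $2\ve\ell(s)$ at a time $s\le\zeta$ forces $\zeta=s$. By the compensation formula, the law in (ii) is therefore $P(\zeta\ge s)\rmd s\,\Pi(\rmd y)$ on the stated set. This gives the first assertion of (ii). Let $\zeta'$ be the analogue of $\zeta$ for $X_{\zeta+\cdot}-X_\zeta$. The bound on the path holds unless $\zeta\le t$ and $\zeta'\le t$, and this has probability $P(\zeta\le t)^2$. Part (iii) follows from (ii).\halmos

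\begin{lem}\label{occ}
If $t_nk(x_n)\to\infty$, then $t_n^{-1}\int_0^{t_n}P(|X_s|\le x_n)\rmd s\to0$.
\end{lem}

\pf{Lemma \ref{occ}}
Put $U(x)=\pibar(x)+x^{-2}V(x)$. The concentration inequality for infinitely divisible laws \cite[Chapter III]{Pe} gives $P(|X_s|\le x)\le K(sU(x))^{-1/2}$. This suffices when $t_nU(x_n)\to\infty$.

By passing to subsequences we may now assume that $t_nU(x_n)$ is bounded, so that $t_n|\nu(x_n)|/x_n\to\infty$. On $[0,t_n]$, $X_s$ is the sum of $s\nu(x_n)$, a martingale which is uniformly $O_P(x_n)$, and a step function with $O_P(1)$ jumps. The time it spends in $[-x_n,x_n]$ is thus $O_P(x_n/|\nu(x_n)|)=o_P(t_n)$.\halmos

\section{Limit Laws for $\Tone(r)$ and $\Ttwo(r)$ at Small Times}\label{s3}

Suppose that $X\in D(S)$ or $X\in SV$, and that its index satisfies $\alpha b<1$. Then $xk(x)^b$ is regularly varying with positive index, so it has an asymptotic inverse $h_0$. The function
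\begin{equation}\label{C0}
C_0(r)=\frac1{k(h_0(r))}\quad\text{is regularly varying with index}\quad\kappa=\frac{\alpha}{1-\alpha b}.
\end{equation}
When $C_0$ is used as the norming function, we scale $S$ so that $k_S(1)=1$.

\begin{thm}\label{thm1}
Let $b\ge0$. Then $\Tone(r)$ has a limit law at $0$ if and only if one of the following holds at $0$:

(a) $X\in D(S)$, where $S$ has index $\alpha$, $\alpha b<1$ and $P(S_1>0)>0$;

(b) $X\in SV(p)$ for some $p\in(0,1]$.

\noindent
The norming function is necessarily asymptotic to a constant multiple of $C_0$. For $C=C_0$,
\[
\tau\eqd\inf\{t>0:S_t>t^b\}\ \text{ in case (a)},\qquad Ee^{-q\tau}=1-\Big(\frac q{1+q}\Big)^p\ \text{ in case (b)}.
\]
For given $b$, the law of $\tau$ determines which case holds. It also determines $S$ up to scale in case (a), and $p$ in case (b).
\end{thm}

\begin{thm}\label{thm2}
(a) Let $b\ge0$. If $X\in D(S)$ at $0$ with $\alpha b<1$, then $\Ttwo(r)/C_0(r)\todr\inf\{t>0:|S_t|>t^b\}$. If $X\in SV$ at $0$, the limit is standard exponential.

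(b) Conversely, suppose that $\Ttwo(r)$ has a limit law at $0$.
\begin{itemize}
\item[(i)] If $P(\tau\le u)=o(u)$ as $u\to0$, then either $b<1$ and $X$ is relatively stable, or $b<1/2$ and $X\in D(S)$ with $S$ a Brownian motion.
\item[(ii)] Otherwise, if $b>0$, then $\pibar$ is regularly varying with index $-\alpha$, where $0\le\alpha<2$ and $\alpha b<1$. Moreover $k=O(\pibar)$, and $C$ is regularly varying with index $\kappa$.
\end{itemize}

(c) Let $b>0$. The pair $(\Ttwo(r)/C(r),\,{\rm sgn}\,X_{\Ttwo(r)})$ converges to a law on $(0,\infty)\times\{-1,1\}$, for some $C(r)\to0$, if and only if $X\in D(S)$ with $\alpha b<1$, or $X\in SV(p)$ for some $p\in[0,1]$.
\end{thm}

The converse results of \cite{GM} now follow under a weaker hypothesis.

\begin{cor}\label{cor1}
Let $b\ge0$. Suppose that $T(r)/C(r)\todr\tau$ as $r\to0$ for some $C(r)>0$, where $\tau$ is finite and bounded away from $0$. Then $b<1$, $\tau$ is constant, and $X$ is relatively stable at $0$, positively so if $T=\Tone$.
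\end{cor}

\noindent{\bf Remarks:} (i) Constant limits require $b<1$, but nonconstant ones occur for every $b$.

(ii) The requirement $C(r)\to0$ excludes only a trivial situation. Since $T(r)\downarrow T(0)$, if \eqref{lim} holds without it then $\tau$ is distributed as a multiple of $T(0)$.

(iii) For symmetric $X$ the side of exit is independent of $\Ttwo(r)$. So for such $X$ and $b>0$, the conditions of Theorem \ref{thm2}(a) are necessary and sufficient for $\Ttwo(r)$ alone to have a limit law.

(iv) We have not proved that those conditions are necessary in general. Two questions remain open, both when $P(\tau\le u)\ne o(u)$. The first is the case $b=0$. The second is whether, in (b)(ii) with $\alpha>0$, the skewness of the rescaled process (or its drift, if $\alpha=1$) can fail to converge. When $\alpha=0$ the skewness can fail to converge, by part (a).

\section{Proofs}\label{s4}

We let $r\to L$ throughout. When $L=\infty$, the boundary in \eqref{tdef} is taken in this section to be $r(t\vee1)^b$. We abbreviate $C=C(r)$ and put
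\[
h=h(r)=rC(r)^b .
\]

We deal first with slowly varying tails. The jumps of $X$ can be generated by a unit rate Poisson process of points $(t,w)$ in $(0,\infty)\times(0,\pibar(0+))$. The point $(t,w)$ gives a jump at time $t$ whose modulus exceeds $x$ exactly when $w<\pibar(x)$. Independently, the jump is positive with a probability $\pi(w)$, where
\begin{equation}\label{pi}
\int_0^{\pibar(x)}\pi(w)\rmd w=\pibar^+(x),\qquad x>0.
\end{equation}

\begin{lem}\label{sv}
Suppose that $f$ is slowly varying and $k=O(f)$ at $L$, that $C\to L$ and $Cf(h)\to a\in(0,\infty)$, and that
\begin{equation}\label{early}
\lim_{\delta\to0}\limsup_{r\to L}P(T(r)\le\delta C)=0.
\end{equation}
If $T=\Ttwo$ then, with probability tending to $1$, the exit occurs at the first jump of modulus greater than $h$, and on the side of that jump. If $T=\Tone$, then for $q>0$
\begin{equation}\label{rec}
1-Ee^{-qT(r)/C}=\exp\Big(-\int_0^{C\pibar(h)}\frac{\pi(w/C)}{q+w}\rmd w\Big)+o(1).
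\end{equation}
\end{lem}

\pf{Lemma \ref{sv}}
Take $T=\Tone$. Fix $A<\infty$ and $\ve\in(0,1)$, and work on $[0,AC]$. Call a jump large if its modulus exceeds $\ve h$. We have $\limsup Ck(\ve h)\le K$, with $K$ independent of $\ve$. So the number of large jumps is tight. By Doob's inequality the rest of $X$ is $O_P(\ve h)$, with bounds which in the limit do not depend on $\ve$. For every $M>1$, slow variation gives
\[
\sup_{y\ge\ve h}C\big(f(y/M)-f(My)\big)\to0 .
\]
(If $L=0$, use $C\to0$ for $y$ bounded away from $0$.) Hence, with probability tending to $1$, each large positive jump exceeds $Mh$, and its ratio to the modulus of any other large jump lies outside $[1/M,M]$.

Call a point $(t,w)$ a record if $w<\pibar(h)$ and all earlier points have larger second coordinate. Let $R$ be the time of the first record which gives a positive jump. By the preceding paragraph, with probability tending to $1$ the sum of the large jumps is nonpositive before $R\wedge AC$. Also $X_R/h\to\infty$ in probability on $\{R\le AC\}$. Taking $\ve$ small compared with $\delta^b$ and using \eqref{early}, we obtain $P(T(r)\wedge AC\ne R\wedge AC)\to0$.

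Now extend the Poisson process to $-q/C<w<0$. The first added point occurs at an exponential time of rate $q/C$. The second coordinates of the successive points in the strip $-q/C<w<\pibar(h)$ are i.i.d.\ and uniform, so their lower records form a Poisson process of intensity $\rmd w/(q/C+w)$ \cite[Section 4.1]{Re}. The exponential time precedes $R$ exactly when no record with $w>0$ gives a positive jump. This proves \eqref{rec}.

For $T=\Ttwo$ the first paragraph shows that every large jump has modulus greater than $Mh$, with probability tending to $1$. The assertion follows in the same way.\halmos

From here up to and including Proposition \ref{flat}, {\em we assume that $T(r)/C(r)\todr\tau$ as $r\to L$, with $P(0<\tau<\infty)=1$ and $C(r)\to L$.} Let $G(u)=P(\tau\le u)$, and fix $0<u_0<u_1$ with $P(u_0<\tau<u_1)>1/2$.

For $r$ near $L$ the equation $Ee^{-T(r)/z}=Ee^{-\tau}$ has a unique solution $z>0$. It is nondecreasing in $r$ and asymptotic to $C(r)$. So we may take $C$ to be nondecreasing on $(0,\infty)$, and we set $C(0)=0$. Given $r_n\to L$, write $C_n=C(r_n)$, $h_n=h(r_n)$ and
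\[
X^n_s=X_{sC_n}/h_n,\qquad c_n(\rho)=C(\rho r_n)/C_n,\qquad T_n(\rho)=T(\rho r_n)/C_n .
\]
Then $T_n(\rho)$ is the passage time of $X^n$ for the boundary $\rho(s\vee e_n)^b$, where $e_n=0$ if $L=0$ and $e_n=1/C_n\to0$ if $L=\infty$.

The plan is to extract limits of $X^n$ and $c_n$, and then to show that $G$ determines them. The next two lemmas provide the compactness. The case $b<1$ of the first adapts \cite[Lemma 4.2]{GM}.

\begin{lem}\label{doub}
$\limsup_{r\to L}C(2r)/C(r)<\infty$.
\end{lem}

\pf{Lemma \ref{doub}}
If not, there are $r_n\to L$ such that $T_n(2)\to\infty$ in probability, while $P(u_0<T_n(1)<u_1)>1/2$. In the two-sided case, change the sign of $X^n$ if necessary. We may then suppose that
\begin{equation}\label{up}
P\big(u_0<T_n(1)<u_1,\ X^n_{T_n(1)}\ge T_n(1)^b\big)\ge1/4 .
\end{equation}

Let $b<1$. By \eqref{up} and the strong Markov property, $X^n$ reaches $mu_0^b$ before time $mu_1$ with probability at least $4^{-m}$. If $m$ is so large that $mu_0^b>2(mu_1)^b$, this contradicts $T_n(2)\to\infty$.

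Let $b>1$. Cover $[0,u_1]$ by $\lceil u_1/\ve\rceil$ intervals of length $\ve$. Since $P(T_n(2)>\ve)\to1$, we have $\sup_{s\le u_1}X^n_s\le2\ve^b\lceil u_1/\ve\rceil$ with probability tending to $1$. For small $\ve$ this contradicts \eqref{up}.

Let $b=1$. Choose $\delta_n$ with $\delta_n=o(c_n(1/2))$ and $e_n=o(\delta_n)$, such that $N=u_1/\delta_n$ is an integer. Then $\delta_n\to0$ and $P(X^n_{\delta_n}>\delta_n/2)\le P(T_n(1/2)\le\delta_n)\to0$. Put
\[
Z_s=X^n_s-2s,\qquad M_j=\sup\{Z_s:j\delta_n\le s\le u_1\}.
\]
Since $T_n(2)\to\infty$, we have $M_0=o_P(1)$. Also, with probability tending to $1$ uniformly in $1\le j\le N$,
\[
M_j\le Z_{j\delta_n}+2e_n\le Z_{(j-1)\delta_n}-\tfrac32\delta_n+2e_n\le M_{j-1}-\tfrac32\delta_n+2e_n .
\]
The number of $j$ for which this fails is $o_P(N)$, and for those $j$ we still have $M_j\le M_{j-1}$. Thus $M_j\le-\frac32j\delta_n+o_P(1)$ uniformly in $j$. So $X^n_s\le s/2+o_P(1)$ uniformly on $[0,u_1]$, which contradicts \eqref{up}.\halmos

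\begin{lem}\label{scale}
$C(r)k(h(r))$ is bounded away from $0$ and $\infty$ as $r\to L$.
\end{lem}

\pf{Lemma \ref{scale}}
For $r$ near $L$ we have $P(X^*_{u_1C}\ge u_0^bh)\ge1/2$. In the two-sided case we also have $P(X^*_{u_0C}\le u_0^bh)\ge1/2$. By \eqref{pruitt}, only the upper bound in the one-sided case remains.

Suppose that $C_nk(h_n)\to\infty$. By Lemma \ref{doub} there are $r_n'\to L$ such that $s_n:=C(r_n')$ is within a bounded factor of $(C_n/k(h_n))^{1/2}$. Then $s_n=o(C_n)$ and $s_nk(h_n)\to\infty$.

The process is at its supremum at time $T(r_n')$, and this time lies in $(u_0s_n,u_1s_n)$ with probability at least $1/2$. Sparre Andersen's identity \cite[Chapter VI]{Bert} states that the last time before $t$ at which $X$ is at its supremum has the same law as the time spent in $[0,\infty)$ before $t$. Hence
\[
\int_0^{u_1s_n}P(X_s\ge0)\rmd s\ge u_0s_n/2 .
\]
On the other hand $P(\overline X_{u_1s_n}>h_n)\le P(T(r_n)\le u_1s_n)\to0$. Together these contradict Lemma \ref{occ}.\halmos

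We can now construct the limits. Let $(\gamma_n,\sigma_n^2,\Pi_n)$ be the triplet of $X^n$. By Lemma \ref{scale}, the numbers $\gamma_n$ and the measures $\sigma_n^2\delta_0+(y^2\wedge1)\Pi_n(\rmd y)$ on the compact space $[-\infty,\infty]$ are bounded. By \cite[Theorems 15.14 and 15.17]{Kall}, along a subsequence $X^n$ is therefore the sum of two independent processes of the following kinds. The first converges to a L\'evy process in the Skorohod topology. The second is compound Poisson, with jumps whose moduli tend uniformly to infinity; its rates of positive and negative jumps tend to $q^+$ and $q^-$, say.

Let $Y$ be the limiting L\'evy process, sent to $\pm\infty$ at rates $q^\pm$ and absorbed there. We count $q^\pm$ as atoms of $\Pi_Y$ at $\pm\infty$. Lemma \ref{jump} and its proof apply to $Y$; if the jump at $\zeta$ is infinite, the later path needs no estimate. Off a countable set of $x$,
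\[
C_nk(xh_n)\to k_Y(x),\qquad C_nf(xh_n)\to f_Y(x).
\]

By Lemma \ref{doub} we can also arrange that $c_n\to c$ at the continuity points of a nondecreasing, right continuous function $c:(0,\infty)\to(0,\infty)$. We call $(Y,c)$ a {\em limit pair}. If $c$ is continuous then $c(1)=1$. With $\eta(\rho)=\rho c(\rho)^b$, the two lemmas and \eqref{pruitt} give
\begin{equation}\label{pair}
c(2\rho)\le Kc(\rho),\qquad K^{-1}\le c(\rho)k_Y(\eta(\rho))\le K,\qquad\rho>0 .
\end{equation}
The passage time $T^Y(\rho)$ always refers to the boundary $\rho s^b$.

\begin{lem}\label{exact}
For every limit pair and all $\rho,t>0$,
\[
0\le G(t/c(\rho))-P(T^Y(\rho)\le t)\le q^+q^-t^2 .
\]
\end{lem}

\pf{Lemma \ref{exact}}
Realise almost surely the convergence of the first summand, and of the jump times and signs of the second. Let $\rho$ be a continuity point of $c$, so that $T_n(\rho)\todr c(\rho)\tau$. If $T^Y(\rho)<t$, then $T_n(\rho)<t$ for large $n$. Hence $P(T^Y(\rho)<t)\le G(t/c(\rho))$.

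Let $\rho'<\rho$ and $\delta>0$. If $T^Y(\rho')>t$, then $T_n(\rho)\notin(\delta,t)$ for large $n$, unless in the limit the second summand has jumps of both signs by time $t$. Hence
\[
P(\delta<c(\rho)\tau<t)\le P(T^Y(\rho')\le t)+q^+q^-t^2 .
\]
Let $\delta\to0$. The result follows from the right continuity of $c$, of $T^Y(\cdot)$ and of distribution functions.\halmos

\begin{lem}\label{dich}
Exactly one of the following holds.

(I) $G(u)=o(u)$ as $u\to0$, and $f_Y\equiv0$ for every limit pair.

(II) $G(u)\ne o(u)$, $k=O(f)$ at $L$, and $0<k_Y\le Kf_Y$ for every limit pair.
\end{lem}

\pf{Lemma \ref{dich}}
Suppose that $f_Y\equiv0$ for some limit pair. Then $q^+=0$, so $T^Y(\rho)\eqd c(\rho)\tau$. Also $Y$ crosses the boundary without overshoot. By the strong Markov property,
\[
P(T^Y(\rho+\rho')\le t)\le P(T^Y(\rho)\le t)P(T^Y(\rho')\le t).
\]
Thus $G(t/c(m))\le G(t/c(1))^m$ for $m=1,2,\dots$. Choose $t$ with $G(t/c(1))<1$. By \eqref{pair}, $c(m)$ grows at most polynomially, so $G(u)=o(u)$.

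Conversely, for any limit pair, Lemma \ref{exact} and Lemma \ref{jump}(iii) with $\ell\equiv\rho$ give $G(t/c(\rho))\ge tf_Y(2\rho)-O(t^2)$ for $t<1$. So $G(u)=o(u)$ forces $f_Y\equiv0$.

It remains to show that $k=O(f)$ if no limit pair has $f_Y\equiv0$. Suppose that $f(x_n)/k(x_n)\to0$ with $x_n\to L$. Let $\lambda_n\to\infty$ so slowly that $\lambda_nx_n\to L$ and $\lambda_n^2f(x_n)/k(x_n)\to0$. By Lemma \ref{doub} there are $r_n\to L$ with $h_n$ within a bounded factor of $\lambda_nx_n$. For every $x>0$ and large $n$, Lemma \ref{scale} and \eqref{pruitt} give
\[
C_nf(xh_n)\le Kf(x_n)/k(\lambda_nx_n)\le K\lambda_n^2f(x_n)/k(x_n)\to0 .
\]
This produces a limit pair with $f_Y\equiv0$.\halmos

In case (I) there is no overshoot, and Wald's identity identifies the limit.

\begin{prop}\label{light}
In case (I), $b<1$, and there is a strictly stable process $S$, of index $\alpha$ with $\alpha b<1$, for which the following hold. Every limit pair has $c(\rho)=\rho^\kappa$. If $T=\Tone$, then $Y\eqd S$, and $S$ is determined by $G$. If $T=\Ttwo$, then $Y\eqd S$ or $Y\eqd-S$, and $S$ is linear or a Brownian motion.
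\end{prop}

\pf{Proposition \ref{light}}
We have $T^Y(\rho)\eqd c(\rho)\tau$, which is positive and finite, so $q^-=0$. If $b\ge1$, then $(s+t)^b\ge s^b+t^b$. The Markov property then gives $1-G(u)\ge(1-G(u/m))^m\to1$ as $m\to\infty$, for every $u$. This is impossible, so $b<1$.

Let $T=\Tone$. Then $Y$ has no positive jumps and takes positive values. So $\psi(\theta)=\log Ee^{\theta Y_1}$ is analytic for $\theta>0$, and $\psi'(\theta)>0$ for large $\theta$. For such $\theta$, the Esscher transform of $Y$ has positive mean, and so crosses $\rho s^b$ almost surely. Since $Y$ is on the boundary at the passage time, this says that
\[
E\exp\big(\theta\eta(\rho)\tau^b-c(\rho)\psi(\theta)\tau\big)=1 .
\]
For given $\lambda$ there is at most one real $z$ with $E\exp(\lambda\tau^b-z\tau)=1$. Thus $G$ determines $c(\rho)\psi(\lambda/\eta(\rho))$ for large $\lambda$, and hence for all $\lambda>0$. So the law of $S:=(Y_{c(\rho)s}/\eta(\rho))_{s\ge0}$ depends only on $G$, and not on $\rho$ or the limit pair.

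The pairs $(u,v)$ with $S_u\eqd vS_1$ form a closed subgroup of $(0,\infty)^2$ in which each coordinate determines the other. It contains the uncountably many points $(c(\rho)/c(1),\eta(\rho)/\eta(1))$. It is therefore a curve $u=v^\alpha$, and $S$ is strictly $\alpha$-stable. Moreover $(c(\rho)/c(1))^{1-\alpha b}=\rho^\alpha$. Since $c$ is nondecreasing, $\alpha b<1$. Thus $c$ is continuous, $c(\rho)=\rho^\kappa$ and $Y\eqd S$.

Let $T=\Ttwo$. Then $Y$ is a Brownian motion with variance $\sigma_Y^2\ge0$ and drift $\mu$. If $\mu\ne0$, the strong law gives $T^Y(\rho)^{1-b}/\rho\to1/|\mu|$ as $\rho\to\infty$, so $\tau$ is constant. If $\tau$ is constant, then so is $|Y_{c(1)\tau}|$, and $\sigma_Y=0$. Hence either all limits are linear, or all are driftless Brownian motions. In the second case $b<1/2$, because $T^Y(1)>0$. In both cases scaling gives $c(\rho)=c(1)\rho^\kappa$, so $c(1)=1$. The identity $T^Y(1)\eqd\tau$ then fixes $|\mu|$ or $\sigma_Y$.\halmos

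In case (II) our aim is to show that there are $a>0$ and $\alpha\in[0,2)$, depending only on $G$, such that $\alpha b<1$ and every limit pair satisfies
\begin{equation}\label{power}
f_Y(x)=ax^{-\alpha},\qquad c(\rho)=\rho^\kappa .
\end{equation}
The bound $\alpha<2$ is automatic, since $\Pi_Y$ is a L\'evy measure. If \eqref{power} holds with $\alpha>0$, then $k_Y(x)\le Kx^{-\alpha}$, so $q^\pm=0$ and $\sigma_Y=0$. Curved and flat boundaries need different arguments.

\begin{prop}\label{curved}
In case (II), \eqref{power} holds if $b>0$.
\end{prop}

\pf{Proposition \ref{curved}}
Put $\lambda(\rho)=\rho^{1/b}c(\rho)=\eta(\rho)^{1/b}$. By \eqref{pair} and \eqref{pruitt}, the integral of $k_Y(s^b)$ between $\lambda(2^{-j-1})$ and $\lambda(2^{-j})$ is at most $K2^{-j/b}$. So $I(v)=\int_0^vf_Y(s^b)\rmd s$ is finite, increasing and concave. Set
\[
J(t,\rho)=\int_0^tf_Y(\rho s^b)\rmd s=\rho^{-1/b}I(\rho^{1/b}t).
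\]
Now $J$ is nonincreasing in $\rho$, $\rho^{1/b}J$ is nondecreasing in $\rho$, and $k_Y\le Kf_Y$. So Lemmas \ref{jump}(iii) and \ref{exact} show that
\begin{equation}\label{GJ}
G(t/c(\rho))\sim J(t,\rho)\quad\text{whenever } J(t,\rho)\to0\text{ and }t^2=o(J(t,\rho)).
\end{equation}

We use this in two ways. First fix $\rho$ and let $t\to0$. Then $G(u)\sim\rho^{-1/b}I(\lambda(\rho)u)$ as $u\to0$, and so
\[
I(u\lambda(\rho)/\lambda(1))/I(u)\to\rho^{1/b}.
\]
The ratios $\lambda(\rho)/\lambda(1)$ form an uncountable set, so they generate a dense subgroup of $(0,\infty)$. A monotone function whose ratios converge on a dense set is regularly varying \cite[Section VIII.8]{F71}. So $I$ is regularly varying at $0$, with index $\beta\le1$ by concavity, and $(\lambda(\rho)/\lambda(1))^\beta=\rho^{1/b}$. Thus $\beta>0$. Since $\beta$ is also the index of $G$, it does not depend on the limit pair. Define $\alpha\ge0$ by $\beta=1-\alpha b$. Then $c(\rho)=c(1)\rho^\kappa$, and $c(1)=1$ by continuity.

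Next fix $v>0$, take $\rho=(v/t)^b$, and let $t\to0$. Now $J(t,\rho)=tI(v)/v$ and $(t/c(\rho))^\beta=tv^{\beta-1}$. So \eqref{GJ} gives
\begin{equation}\label{Gbeta}
\lim_{u\to0}G(u)/u^\beta=I(v)/v^\beta .
\end{equation}
Call the left side $a/\beta$. Then $I(v)=av^\beta/\beta$ for all $v$, which means that $f_Y(x)=ax^{-\alpha}$.\halmos

For $b=0$ we use the Markov property and cancel an independent factor $\tau$. A cancellation of this kind is the device behind the converse theorem in \cite{DK}.

\begin{prop}\label{flat}
In case (II), \eqref{power} holds if $b=0$ and $T=\Tone$. If $\alpha>0$, the law of $Y$ is determined by $G$.
\end{prop}

\pf{Proposition \ref{flat}}
By Lemmas \ref{jump}(iii) and \ref{exact}, $G(t/c(x))\sim tf_Y(x)$ as $t\to0$, at continuity points $x$ of $f_Y$. Hence there is an $a\in(0,\infty)$ with
\begin{equation}\label{ca}
G(u)\sim au\quad(u\to0),\qquad f_Y=a/c .
\end{equation}

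{\em Step 1: cancellation.} For $u>0$ let
\[
W(r,u)=\frac{C(r-X_{uC(r)})}{C(r)}\ \text{ on }\{T(r)>uC(r)\},\qquad W(r,u)=0\ \text{ otherwise.}
\]
On the first event, $T(r)-uC(r)$ is the passage time of an independent copy of $X$ over the level $z=r-X_{uC(r)}\ge0$. Let $\varphi(q)=Ee^{-q\tau}$. By monotonicity in $q$, $Ee^{-qT(z)/C(z)}\to\varphi(q)$ uniformly in $q>0$ as $z\to L$. If $L=0$, then $z\to0$ in probability, and $T(0)=0=C(0)$. If $L=\infty$, then $T(z)/C(r)$ and $C(z)/C(r)$ tend to $0$ uniformly for bounded $z$. In both cases, as $r\to L$ and $u'\to u$,
\[
E\varphi(qW(r,u'))\to Ee^{-q(\tau-u)^+},\qquad q>0.
\]
So any weak limit point $W$ in $[0,\infty]$ satisfies $W\tau\eqd(\tau-u)^+$, with $W$ and $\tau$ independent. In particular $W$ is finite and
\[
E(W^{i\theta};W>0)\,E\tau^{i\theta}=E((\tau-u)^{i\theta};\tau>u),\qquad\theta\in\mathbb R.
\]
By \eqref{ca}, $E\tau^s$ is analytic for $-1<\Re s<0$ and continuous up to the imaginary axis. It therefore vanishes on no interval of that axis. So $W$ has a law $\mu_u$ which depends only on $G$ and $u$.

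Consequently, along the sequence defining $(Y,c)$, for $t>0$ and each continuity point $x$ of $c$,
\begin{equation}\label{Wn}
W_n:=\frac{c_n(x-X^n_t)}{c_n(x)}\mathbf 1_{\{T_n(x)>t\}}\todr\mu_{t/c(x)} .
\end{equation}

{\em Step 2: an inequality for $c$.} Let $H(w)=\sup\{y>0:c(y)\le w\}$, with $\sup\emptyset=0$. Fix $\lambda\in(0,1)$ and put $z=H(\lambda c(x))$, so that $z<x$. Let $\ve>0$ be small. If $X^n_t>x-z+\ve$, then $W_n\le\lambda+o(1)$. If $T_n(x-z-\ve)>t$, then $W_n\ge c(z+\ve/2)/c(x)-o(1)$, and $c(z+\ve/2)/c(x)>\lambda$. Applying Lemma \ref{jump}(ii) to $X^n$ for the lower bound, we deduce that
\[
tf_Y(x-z+2\ve)-O(t^2)\le\mu_{t/c(x)}[0,\lambda]\le G\big(t/c(x-z-2\ve)\big).
\]
Define $\chi(\lambda)$, which depends only on $G$, by $a/\chi(\lambda)=\liminf_{u\to0}\mu_u[0,\lambda]/u$. Let $t\to0$ and then $\ve\to0$. By \eqref{ca},
\begin{equation}\label{fe}
c((x-z)-)\le\chi(\lambda)c(x)\le c(x-z),\qquad z=H(\lambda c(x)).
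\end{equation}
In particular $0<\chi\le1$.

{\em Step 3: $c$ is constant or strictly increasing.} Suppose that $c\equiv w$ on a maximal open interval $(x_1,x_2)$. By \eqref{fe}, $c\equiv\chi(\lambda)w$ on $(x_1-z,x_2-z)$, where $z=H(\lambda w)$. As $\lambda\uparrow1$, $z\uparrow x_1$, so $c$ is constant on $(0,x_2-x_1)$. We may thus take $x_1=0$. Then $z=0$ and $\chi\equiv1$.

If $x_2<\infty$, take a continuity point $x\in(x_2,2x_2)$ and $\lambda=w/c(x)<1$. Then \eqref{fe} gives $c(x)\le c(x-x_2)=w$, which is false. So $c$ is constant, and \eqref{power} holds with $\alpha=0$.

{\em Step 4: the strictly increasing case.} Here $H(c(y))=y$ for all $y$, and \eqref{fe} says that $x=H(\lambda c(x))+H(\chi(\lambda)c(x))$. Apply this at continuity points on either side of $H(w)$. By monotonicity,
\begin{equation}\label{fe2}
H(w)=H(\lambda w)+H(\chi(\lambda)w),\qquad w>0,\ 0<\lambda<1 .
\end{equation}
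The choice $w=c(2)$, $\lambda=c(1)/c(2)$ shows that $\chi(\lambda)<1$ for this $\lambda$. So $H(w)\le2H(mw)$ for some $m<1$ and all $w$. Hence $0<H<\infty$ everywhere. By \eqref{fe2}, $H$ is strictly increasing, so it is a bijection of $(0,\infty)$ with inverse $c$.

Given $x,y>0$, take $w=c(x+y)$ and $\lambda=c(x)/w$. Then \eqref{fe2} gives $\chi(\lambda)w=c(y)$. Using \eqref{fe2} again at the point $vw$, for any $v>0$, we get
\[
H(vc(x+y))=H(vc(x))+H(vc(y)).
\]
So $H(vc(x))$ is linear in $x$. That is, $H(vw)/H(w)$ does not depend on $w$, and $H$ is a multiple of a power. Therefore $c(x)=x^\alpha$ for some $\alpha>0$, and \eqref{fe2} becomes $\lambda^{1/\alpha}+\chi(\lambda)^{1/\alpha}=1$. Together with Step 3, this shows that $\chi$ determines $\alpha$. Now \eqref{power} follows from \eqref{ca}.

Finally let $\alpha>0$, so that $X^n\to Y$ in the Skorohod topology. By \eqref{Wn}, for all but countably many $x$ the variable $(1-Y_1/x)^\alpha\mathbf 1_{\{\overline Y_1<x\}}$ has law $\mu_{x^{-\alpha}}$. So $G$ determines $P(Y_1\in\cdot\,,\ \overline Y_1<x)$. Let $x\to\infty$.\halmos

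When $b>0$ and $T=\Tone$, \eqref{power} does not identify the negative jumps or the drift of $Y$. We recover them from the second term of an expansion of the crossing probability. For random walks, Chaumont and Doney \cite{CD} similarly recover the negative part of a step law from the positive parts of its convolution powers; see also Kwa\'snicki \cite{Kw}.

\begin{prop}\label{unique}
Let $a,b>0$, $0<\alpha<2$ and $\alpha b<1$. Let $Y$ and $\widetilde Y$ be L\'evy processes which both satisfy $\pibar^+(x)=f(x)=ax^{-\alpha}$ and $k(x)\le Kx^{-\alpha}$ for all $x>0$. If their one-sided passage times over $\rho s^b$ have the same law for every $\rho>0$, then $Y\eqd\widetilde Y$.
\end{prop}

\pf{Proposition \ref{unique}}
Fix $x>0$; constants may depend on $x$. For $0\le u\le1$ put $\ell(u)=xu^b$ and $Z_u=Y_{tu}$. Let $A$ be the set of paths which exceed $\ell$ somewhere on $(0,1]$. The event $\{Z\in A\}$ is the union of the nested events $\{T^Y(\rho)\le t\}$ over $\rho>xt^{-b}$. So its probability is the same for $Y$ and $\widetilde Y$. We expand this probability as $t\to0$. Lemma \ref{jump} applies to $Z$ and $\ell$ on $[0,1]$, with $J=O(t)$.

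Let $N$ be the number of times $u\le1$ with $\Delta Z_u>\ell(u)/8$. It is Poisson with mean $O(t)$. Let $\zeta_0=0$, and let $\zeta_{i+1}$ be the infimum of the $u>\zeta_i$ with $|Z_u-Z_{\zeta_i}|>\ell(u-\zeta_i)/8$. If $N=0$ and $\zeta_3>1$, then $Z\le5\ell/8$ on $(0,1]$. Hence $P(Z\in A,N=0)\le P(\zeta_1\le1)^3=O(t^3)$. By Bonferroni's inequalities,
\begin{equation}\label{bonf}
P(Z\in A)=E(N;Z\in A)-E\Big(\binom N2;Z\in A\Big)+O(t^3).
\end{equation}

We evaluate both terms by Mecke's formula \cite[Chapter 4]{LP}. It expresses the expectation of a sum over distinct Poisson points as an integral against their intensity, with those points added to the process. The second expectation is thus $t^2/2$ times the integral of
\[
P\big(Z+y\mathbf 1_{[u,1]}+y'\mathbf 1_{[u',1]}\in A\big)
\]
against two copies of the finite measure $\mathbf 1_{\{y>\ell(u)/8\}}\rmd u\,\Pi_Y(\rmd y)$. By Lemma \ref{jump}(i), $\sup_u|Z_u|/\ell(u)\to0$ in probability. So the integrand converges almost everywhere to its value for $Z\equiv0$. The second expectation, divided by $t^2$, therefore has a limit which is the same for $Y$ and $\widetilde Y$.

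For the first expectation write $w=\ell(u)$, and put
\[
F_w(z)=f\big((w-z)\vee(w/8)\big),\qquad R_u=\sup_{u\le v\le1}(Z_v-Z_u-\ell(v)+w).
\]
Then $R_u\ge0$ is independent of $(Z_v)_{v\le u}$, and $R_u\to0$ in probability. Let $A_u$ be the event that $Z$ exceeds $\ell$ before time $u$. The path $Z+y\mathbf 1_{[u,1]}$ lies in $A$ if and only if $A_u$ occurs or $y>w-Z_u-R_u$. Hence
\begin{equation}\label{mecke}
E(N;Z\in A)=t\int_0^1\big(f(w)+D_1+D_2+D_3\big)\rmd u,
\end{equation}
where
\[
D_1=EF_w(Z_u)-F_w(0),\qquad D_2=EF_w(Z_u+R_u)-EF_w(Z_u),
\]
\[
D_3=E\big(F_w(\infty)-F_w(Z_u+R_u);A_u\big).
\]
We show that each $D_i/t$ converges, and is dominated by an integrable function of $u$.

{\em The term $D_1$.} We have $F_w(z)=w^{-\alpha}F_1(z/w)$. The function $F_1$ is the sum of a bounded function with two bounded continuous derivatives and a bounded continuous function vanishing near $0$. By Dynkin's formula and \eqref{pruitt},
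\[
|D_1|\le Kw^{-\alpha}tuk_Y(w)\le Ktu^{1-2\alpha b},
\]
and $1-2\alpha b>-1$. Also $D_1/t\to u\,\mathcal LF_w(0)$, where $\mathcal L$ is the integro-differential generator of $Y$.

{\em The term $D_2$.} By independence,
\[
D_2=\int_0^\infty EF_w'(Z_u+z)\,P(R_u>z)\rmd z .
\]
Put $Q(z)=\int_u^1f(z+\ell(v)-w)\rmd v$. By Lemma \ref{jump}, $P(R_u>z)\le KtQ(z)$ and $P(R_u>z)/t\to Q(z)$. Now $\ell(v)-w\ge K^{-1}w(v-u)/u$ for $u\le v\le2u$, and $\ell(v)-w\ge K^{-1}\ell(v)$ for $v\ge2u$. Since $\alpha<2$ and $\alpha b<1$,
\[
\frac1w\int_0^wQ(z)\rmd z\le Kuw^{-\alpha}\int_0^1\!\!\int_0^1(z+s)^{-\alpha}\rmd s\,\rmd z+K\int_0^1\ell(v)^{-\alpha}\rmd v\le K .
\]
In particular $Q(w)\le K$, as $Q$ is decreasing. Since $0\le F_w'\le Kw^{-\alpha-1}$, the range $z\le w$ contributes at most $Kw^{-\alpha}$ to $D_2/t$, and its contribution tends to $\int_0^wF_w'(z)Q(z)\rmd z$. The range $z>w$ contributes at most $KE(F_w(\infty)-F_w(Z_u+w))$. This is at most $Kw^{-\alpha}$, and it tends to $0$ because $F_w$ is constant on $[7w/8,\infty)$.

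{\em The term $D_3$.} Since $P(A_u)\le Kt$, we have $0\le D_3\le Ktw^{-\alpha}$. By independence and the uniform continuity of $F_w$, deleting $R_u$ changes $D_3$ by $o(t)$. Apply Lemma \ref{jump}(ii), letting $t\to0$ and then $\ve\to0$. This gives
\[
D_3/t\to\int_0^u\rmd v\int_{y>\ell(v)}(F_w(\infty)-F_w(y))\Pi_Y(\rmd y).
\]

The limits of $D_2/t$ and $D_3/t$ involve only $f$. Put $\Lambda(w)=(\mathcal L-\widetilde{\mathcal L})F_w(0)$. Comparing the coefficients of $t^2$ in \eqref{bonf} and \eqref{mecke} for the two processes, we find that
\[
0=\int_0^1u\Lambda(xu^b)\rmd u=x^{-2/b}\int_0^{x^{1/b}}v\Lambda(v^b)\rmd v,\qquad x>0 .
\]
So the continuous function $\Lambda$ vanishes identically.

Neither process has a Gaussian part, since $x^2k(x)\to0$ as $x\to0$. Let
\[
\psi(\theta)=\gamma_Y\theta+\int_{y<0}(e^{\theta y}-1-\theta y\mathbf 1_{\{y\ge-1\}})\Pi_Y(\rmd y),
\]
and define $\widetilde\psi$ likewise. For $y<7w/8$ we have $F_w(y)=a\Gamma(\alpha)^{-1}\int_0^\infty e^{-\theta(w-y)}\theta^{\alpha-1}\rmd\theta$. The positive jumps cancel in $\Lambda$, so Fubini's theorem gives
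\[
\Lambda(w)=\frac a{\Gamma(\alpha)}\int_0^\infty e^{-\theta w}\theta^{\alpha-1}\big(\psi(\theta)-\widetilde\psi(\theta)\big)\rmd\theta .
\]
By the uniqueness of Laplace transforms $\psi=\widetilde\psi$. So the two triplets agree.\halmos

\pf{Theorem \ref{thm1}}
{\em Sufficiency.} We treat both passage times. Take $C=C_0$. Then $h\sim h_0$, $Ck(h)\to1$ and $C\to L$. Choose $\alpha'>\alpha$ with $\alpha'b<1$. For $\delta<1$, Lemma \ref{jump}(i) and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\[
\limsup_{r\to L}P(\Ttwo(r)\le\delta C)\le K\int_0^\delta u^{-\alpha'b}\rmd u .
\]
So \eqref{early} holds. In the slowly varying case Lemma \ref{sv} now applies, with $C\pibar(h)\to1$. If $X\in SV(p)$, then \eqref{pi} and the slow variation of $\pibar$ give $z^{-1}\int_0^z\pi\to p$ as $z\to1/L$. The integral in \eqref{rec} then tends to $p\log(1+1/q)$, as required.

If $X\in D(S)$, then $B(C)\sim h$, so $X^n\to S$ for every sequence $r_n\to L$. By Lemma \ref{jump}(i), $T^S(1)>0$ a.s. By scaling and the zero-one law, $\limsup_{t\to\infty}t^{-b}|S_t|=\infty$ a.s. The same holds without the modulus if $P(S_1>0)>0$. So $T^S(1)<\infty$ a.s.

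Since $T^S(\rho)\eqd\rho^\kappa T^S(1)$, the monotone function $T^S$ is a.s.\ continuous at $1$. The pathwise comparison in the proof of Lemma \ref{exact}, together with \eqref{early}, now gives $T_n(1)\to T^S(1)$ in probability in that realisation. By the compensation formula, $S$ a.s.\ makes no jump from the boundary. Hence the side of exit converges as well.

{\em Necessity.} Suppose first that case (I) holds, or that case (II) holds with $\alpha>0$. By Propositions \ref{light}--\ref{unique} and Lemma \ref{exact}, every limit pair has $q^\pm=0$ and $c(\rho)=\rho^\kappa$, with $\kappa>0$. Moreover all the processes $Y$ have one law, determined by $G$; let $S$ have this law.

The process $(S_{c(\rho)s}/\eta(\rho))_{s\ge0}$ is the limit along $\rho r_n$, so it too has this law. Hence $S$ is strictly $\alpha$-stable. Also $P(S_1>0)>0$, since $T^S(1)\eqd\tau$ is finite. Every sequence $r_n\to L$ contains a subsequence giving a limit pair. Therefore $X_{C(r)}/h(r)\todr S_1$, and $C$ is regularly varying with index $\kappa$. Replace $C$ by a continuous, strictly increasing, asymptotically equivalent function. Then $X\in D(S)$ with $B=h\circ C^{-1}$.

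Now suppose that case (II) holds with $\alpha=0$. By \eqref{power}, $C$ is slowly varying and $Cf(xh)\to a$ for every $x>0$. So $f$ is slowly varying and Lemma \ref{sv} applies. Consider the measures
\[
\pi(w/C)\mathbf 1_{\{0<w<C\pibar(h)\}}\rmd w .
\]
They have densities at most $1$ and uniformly bounded supports. By \eqref{rec} their Stieltjes transforms converge. So they converge weakly to a measure without atoms. Since $\liminf C\pibar(h)\ge a$, it follows that $C\int_0^{a/(2C)}\pi(w)\rmd w$ converges.

As $C$ is monotone, slowly varying and tends to $L$, any $z\to1/L$ is asymptotic to $a/(2C(r))$ for suitable $r\to L$. Hence $z^{-1}\int_0^z\pi$ has a limit $p$. By \eqref{pi}, $\pibar^+/\pibar\to p$, and $p>0$ because $k=O(f)$. Thus \eqref{SVcrit} holds and $X\in SV(p)$.

The assertion about $C$ follows from the convergence of types. The law of $\tau$ determines $\alpha$, as we have seen, and in case (b) its Laplace transform determines $p$.\halmos

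\pf{Theorem \ref{thm2}}
Part (a) and the sufficiency in (c) follow from the first half of the preceding proof and Lemma \ref{sv}.

For (b)(i), Proposition \ref{light} and the argument above give a continuous $B$ such that the only limit points in law of $X_t/B(t)$ are $S_1$ and $-S_1$. This suffices in the Brownian case. In the linear case, the continuous function $t\mapsto E\tanh(X_t/B(t))$ has at most two limit points, and hence only one. So $X$ is relatively stable. Part (b)(ii) follows from Lemma \ref{dich} and Proposition \ref{curved}, which give $C(\rho r)/C(r)\to\rho^\kappa$ and $C\pibar(xh)\to ax^{-\alpha}$.

It remains to prove the necessity in (c), and by (b)(i) we may assume case (II). Let $(\tau,\xi)$ be the limit, and put $G^\pm(u)=P(\tau\le u,\xi=\pm1)$. Take a limit pair and let $\zeta=T^Y(\ve\rho)$. Consider the event $\{\zeta<t,\ \pm\Delta Y_\zeta>(1+2\ve)\rho\zeta^b\}$. On it, for large $n$, $X^n$ exits before time $t$ on the side $\pm$, unless $T_n(\rho)\le\delta$. Here $\delta>0$ is arbitrary. So $G^\pm(t/c(\rho))$ is at least the probability of this event.

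Take $\rho=(v/t)^b$ and use Lemma \ref{jump}(ii), letting $t\to0$ and then $\ve\to0$. As in \eqref{Gbeta}, we obtain
\[
\liminf_{u\to0}\frac{G^\pm(u)}{u^\beta}\ge v^{-\beta}\int_0^v\pibar_Y^\pm(s^b)\rmd s,\qquad v>0 .
\]
By \eqref{Gbeta} the two right sides add up to $\lim G(u)/u^\beta$. So both inequalities are equalities. Hence $\pibar_Y^\pm(x)=a^\pm x^{-\alpha}$, with $a^\pm$ independent of the limit pair. If $\alpha=0$, this and \eqref{SVcrit} give $X\in SV(a^+/a)$.

If $\alpha>0$, then $\sigma_Y=0$ and $|\nu_Y(x)|\le Kx^{1-\alpha}$ for all $x$. For $\alpha\ne1$ this makes $Y$ the strictly stable process with the given L\'evy measure. For $\alpha=1$ it forces $a^+=a^-$, so $Y$ is a fixed symmetric Cauchy process plus a drift $\mu$. As in the proof of sufficiency, $P(\xi=1)$ is the probability that $Y$ exits through the upper boundary.

This probability is strictly increasing in $\mu$. To see this, add drifts $\mu<\mu'$ to the same Cauchy path. If the lower path exits upwards, so does the higher one. Further, with positive probability the lower path exits downwards by a jump which leaves the higher one inside, and the higher one then exits by an upward jump.

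So $\mu$ is determined. In all cases the limits $Y$ have one law, and $X\in D(S)$ follows as before.\halmos

\pf{Corollary \ref{cor1}}
We may take $C$ nondecreasing. If $L=0$ and $C(0+)>0$, then $T(0)\eqd C(0+)\tau$ is bounded away from $0$. Then $X_t\le0$ a.s.\ (or $X_t=0$, in the two-sided case) for small $t$, and hence for all $t$. This contradicts $T(0)<\infty$. So $C\to0$. If $L=\infty$, then $C\to\infty$ because $T(r)\to\infty$.

Since $G$ vanishes near $0$, case (I) holds. So $b<1$, and $X\in D(S)$ with $T^S(1)\eqd\tau$. Then $S_u\le u^b$ a.s.\ (or $|S_u|\le u^b$) for small $u$. A strictly stable process which takes positive values is unbounded above at each positive time, unless it is linear. So $S_t=\mu t$, with $\mu>0$ in the one-sided case, and $\tau$ is constant.\halmos

\section{Limit Laws for $\Tone(r)$ and $\Ttwo(r)$ at Large Times}\label{s5}

As $r\to\infty$, crossings caused by the behaviour of $X$ near time $0$ have to be discarded. Following \cite{GM}, we now take the infima in \eqref{tdef} over $t\ge1$. We say that $T(r)$ has a limit law at $\infty$ if \eqref{lim} holds as $r\to\infty$ for some $C(r)>0$. Necessarily $C(r)\to\infty$.

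\begin{thm}\label{thm3}
Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1} hold with $r\to\infty$ and $C(r)\to\infty$ in place of $r\to0$ and $C(r)\to0$, and with all conditions on $X$, $\pibar$, $k$ and $C$ taken at $\infty$.
\end{thm}

\pf{Theorem \ref{thm3}}
On $\{X^*_1\le r\}$ the passage times just defined coincide with those for the boundary $r(t\vee1)^b$. The probability of this event tends to $1$. So the result is the case $L=\infty$ of Section \ref{s4}.\halmos

\noindent{\bf Remark:} The case of constant $\tau$ is Theorem 5.1 and Proposition 5.1 of \cite{GM}.

\end{document}
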